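\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}

\title{Max Cuts in Triangle-free Graphs without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that deleting $n^2/25$ edges suffices to make any $n$-vertex triangle-free graph bipartite. By a large computation, Balogh, Clemen and Lidick\'y proved the bound $n^2/23.5$, and proved the conjecture for edge densities at most $0.2486$ or at least $0.3197$. \textbf{We do not recover their theorem at full strength.} We give a short, self-contained proof of a weaker version: the bound $n^2/19.6$, and the conjecture for densities at most $0.192$ or at least $0.399998$. The last range contains the part of their theorem that they treat without a computer. The same argument proves the vector relaxation of the conjecture at every density.
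\end{abstract}

\section{Introduction}

How far from bipartite can a triangle-free graph be? Write $D_2(G)$ for the least number of edges whose deletion leaves $G$ bipartite. A balanced blow-up of $C_5$ on $n$ vertices has $D_2=n^2/25$, and Erd\H{o}s predicted that this is the worst case.

\begin{conjecture}[Erd\H{o}s~\cite{Erd}]\label{conj}
If $G$ is triangle-free and has $n$ vertices, then $D_2(G)\le n^2/25$.
\end{conjecture}

Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS} showed by elementary means that $D_2(G)\le n^2/18$. They also settled the conjecture when $G$ has at most about $0.086n^2$ or at least $n^2/5$ edges. Flag algebras give considerably more.

\begin{theorem}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{thm:BCL}
For large $n$, every $n$-vertex triangle-free graph $G$ has $D_2(G)\le n^2/23.5$. If $|E(G)|\ge 0.3197\binom n2$ or $|E(G)|\le 0.2486\binom n2$, then $D_2(G)\le n^2/25$.
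\end{theorem}

Their proof feeds more than a thousand cuts into a semidefinite program. Graphs with at least $(1/5-10^{-8})n^2$ edges need a separate argument, which is sketched in~\cite{BCL} and rests on theorems of H\"aggkvist and of Erd\H{o}s, Gy\H{o}ri and Simonovits. Ferudun~\cite{Fer} has since reported a larger computation for the intermediate densities.

We prove the following. Each part improves on~\cite{EFPS}, but each is weaker than the corresponding part of Theorem~\ref{thm:BCL}.

\begin{theorem}\label{thm:main}
Every triangle-free graph $G$ with $n$ vertices and $m$ edges satisfies
\begin{itemize}
\item[(a)] $D_2(G)\le n^2/19.6$,
\item[(b)] $D_2(G)\le n^2/25$ if $m\ge (1/5-10^{-6})n^2$,
\item[(c)] $D_2(G)\le n^2/25$ if $m\le 0.096n^2$.
\end{itemize}
\end{theorem}

Part (b) fully replaces the separate argument of~\cite{BCL} and uses neither of the two theorems quoted there.

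There is also a vector version of the problem. Put
\[
D_2^*(G)=\min\ \frac14\sum_{xy\in E(G)}\|z_x+z_y\|^2,
\]
where the minimum is over all assignments of unit vectors $z_x$ to the vertices. Taking $z_x=\pm1$ shows that $D_2^*(G)\le D_2(G)$.

\begin{theorem}\label{thm:vec}
Every $n$-vertex triangle-free graph $G$ has $D_2^*(G)\le n^2/25$.
\end{theorem}

The least signless Laplacian eigenvalue satisfies $q_{\min}n\le 4D_2^*(G)$, by the Rayleigh inequality in each coordinate. So Theorem~\ref{thm:vec} gives $q_{\min}\le 4n/25$, which Brandt~\cite{Bra} conjectured for regular graphs. This was first proved by Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV}, with the bound $15n/94$, and Cai, Chen and Zhang~\cite{CCZ} obtained the sharp bound $7n/50$. Both proofs use certificates found by computer.

We construct explicit vectors and round them with the random hyperplane of Goemans and Williamson~\cite{GW}, a strategy used for $H$-free graphs in~\cite{CKL,GJS}. The closest earlier work is~\cite{BCLNV}, where an edge $uv$ gives a test vector equal to $1$ on $N(v)$ and $-1$ on $N(u)$. We weight the second side by codegrees. This leads to a count of copies of $K_{2,3}$, which the Cauchy--Schwarz inequality reduces to Goodman's count of independent triples~\cite{Goo}. A square rooted at an independent triple also occurs in the certificate of~\cite{BCLNV}. For part (b) we combine the shortest odd cycle argument of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} with the comparison of wrong and missing edges that is standard in stability proofs (see, e.g.,~\cite{RS}).

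Section~\ref{sec:setup} constructs the vectors. Section~\ref{sec:round} deduces Theorem~\ref{thm:main}(a),(c) and Theorem~\ref{thm:vec}. Section~\ref{sec:high} proves Theorem~\ref{thm:main}(b).

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:vec}}

\subsection{Setup for vector cuts}\label{sec:setup}

Let $G$ be triangle-free with $n$ vertices and $m$ edges. All our claims hold if $D_2(G)\le n^2/25$, so we assume throughout that
\begin{equation}\label{eq:ass}
D_2(G)>n^2/25.
\end{equation}
Let $d_v$ be the degree of $v$, and put
\[
\rho=\frac{2m}{n^2},\qquad \nu(v)=\frac{d_v}{2m},\qquad p(v)=\nu(N(v)).
\]
Expectations over a vertex are taken with respect to the probability measure $\nu$. In this subsection, sums run over non-isolated vertices. Since a geometric mean is at least the harmonic mean,
\begin{equation}\label{eq:Lambda}
\Lambda:=\exp(\E\log d_v)\ge \frac{1}{\E\, d_v^{-1}}\ge \frac{2m}{n}.
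\end{equation}

\begin{lemma}\label{lem:p}
We have $\E\,p^{-1/2}\le\rho^{-1/2}$ and $\rho\le \E\,p\le\max p<2/5$.
\end{lemma}

\begin{proof}
The number $p(v)$ equals $d_v/(2m)$ times the average degree of the neighbors of $v$. By convexity of $t^{-1/2}$ and AM--GM,
\[
\E\,p^{-1/2}\le\frac1{\sqrt{2m}}\sum_v\sum_{u\in N(v)}\frac1{\sqrt{d_ud_v}}
\le\frac1{\sqrt{2m}}\sum_{uv\in E(G)}\Big(\frac1{d_u}+\frac1{d_v}\Big)\le\frac n{\sqrt{2m}}=\rho^{-1/2}.
\]
Convexity then gives $\E\,p\ge\rho$. As $N(v)$ is independent, exactly $2mp(v)$ edges leave it. Hence $q=\max p$ is at most $1/2$, and $D_2(G)\le m(1-2q)\le q(1-2q)n^2/2$. If $q\ge2/5$, this contradicts~\eqref{eq:ass}.
\end{proof}

Sample three vertices independently from $\nu$, and let $I$ be the probability that no two are adjacent. Since $G$ has no triangle, inclusion--exclusion gives
\begin{equation}\label{eq:I}
I=\E\,(1-3p+3p^2).
\end{equation}

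\begin{lemma}\label{lem:key}
There are unit vectors $z_x$ with $\langle z_x,z_y\rangle\le0$ for every edge $xy$ and
\[
r:=-\frac1m\sum_{xy\in E(G)}\langle z_x,z_y\rangle\ge\frac{\rho}{\sqrt I}.
\]
\end{lemma}

\begin{proof}
Isolated vertices receive arbitrary unit vectors. The coordinates are the ordered pairs $(v,u)$ of adjacent vertices. For non-isolated $x$ and $y$ define
\[
a_x(v,u)=\frac{\mathbf 1_{x\in N(v)}}{\sqrt{d_xd_v}},\qquad
c_y(v,u)=\mathbf 1_{y\in N(u)}\sum_{x\in N(y)}a_x(v,u).
\]
Then $\|a_x\|=1$. Also $\ell_y:=\|c_y\|>0$, because $c_y(y,u)>0$ for $u\in N(y)$. Put
\[
b_y=c_y/\ell_y,\qquad z_x=(a_x-b_x)/\sqrt2 .
\]
Since $G$ is triangle-free, $a_x$ and $b_x$ have disjoint supports, so $\|z_x\|=1$. For the same reason $\langle a_x,a_y\rangle=\langle b_x,b_y\rangle=0$ for every edge $xy$, and therefore
\[
-\langle z_x,z_y\rangle=\tfrac12\big(\langle a_x,b_y\rangle+\langle a_y,b_x\rangle\big)\ge0 .
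\]
As $\sum_{x\in N(y)}\langle a_x,b_y\rangle=\langle c_y,b_y\rangle=\ell_y$, we obtain
\begin{equation}\label{eq:r}
r=\frac1{2m}\sum_y\ell_y=\E\,\frac{\ell_y}{d_y}.
\end{equation}

For an ordered triple $T=(x_1,x_2,x_3)$, with repetitions allowed, let $N(T)$ be its common neighborhood and let $d_T=d_{x_1}d_{x_2}d_{x_3}$. Expand $\ell_y=\|c_y\|^2/\ell_y$, writing $x_3$ for $u$:
\[
2mr=\sum_T\ \sum_{y,v\in N(T)}\frac1{\ell_y\,d_v\sqrt{d_{x_1}d_{x_2}}}.
\]
The range of summation is invariant under swapping $y$ with $v$ and under rotating $T$. Averaging over these six symmetries and applying AM--GM gives
\[
2mr\ge\sum_T d_T^{-1/3}F(T)^2,\qquad\text{where}\quad F(T)=\sum_{y\in N(T)}\frac1{\sqrt{\ell_yd_y}}.
\]
Now $F(T)=0$ whenever $T$ spans an edge, and the sum of $d_T$ over all other triples is $(2m)^3I$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
(2m)^2\sqrt{rI}\ \ge\ \sum_T d_T^{1/3}F(T)=2m\,\E\Big[d_y\,d_T^{1/3}\Big(\frac{\ell_y}{d_y}\Big)^{-1/2}\Big].
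\end{equation}
In the last expectation $y$ is drawn from $\nu$ and $T$ is uniform in $N(y)^3$, so each pair $(y,T)$ has probability $1/(2md_y^2)$. Each of $y,x_1,x_2,x_3$ has distribution $\nu$. By two applications of AM--GM and~\eqref{eq:r}, the expectation is at least
\[
\Lambda^2\exp\Big(-\frac12\,\E\log\frac{\ell_y}{d_y}\Big)\ge\frac{\Lambda^2}{\sqrt r}.
\]
So~\eqref{eq:CS} and~\eqref{eq:Lambda} give $r\sqrt I\ge\Lambda^2/(2m)\ge\rho$.
\end{proof}

\subsection{Rounding the vectors}\label{sec:round}

For $0<s\le\sqrt{2/5}$ we have
\[
\frac3{8s}-\frac5{16}-(1-3s^2+3s^4)=\frac{3(1-2s)^2}{16s}\,(2+s-4s^2-4s^3)\ge0,
\]
since the last factor is at least $(2-3s)/5>0$. Apply this with $s=\sqrt{p(v)}$. By~\eqref{eq:I} and Lemma~\ref{lem:p} we get $I\le\frac3{8\sqrt\rho}-\frac5{16}$, so Lemma~\ref{lem:key} yields
\[
r\ge R(\rho):=\frac{4\rho^{5/4}}{\sqrt{6-5\sqrt\rho}} .
\]
The function $R$ is convex, because the binomial series writes it as a positive combination of the powers $\rho^{5/4+j/2}$, $j\ge0$. Its derivative is $R'(s^2)=\frac{5(3-2s)}{2s^2(6-5s)}R(s^2)$. The tangents at $s=0.5$, $0.57$ and $0.44$, rounded downwards, give
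\begin{equation}\label{eq:lines}
r\ge2.159\rho-0.162,\qquad r\ge2.511\rho-0.2633,\qquad r\ge1.898\rho-0.1041 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
By the first inequality in~\eqref{eq:lines},
\[
D_2^*(G)\le\frac{m(1-r)}2\le\frac{\rho(1.162-2.159\rho)}4\,n^2\le\frac{1.162^2}{16\cdot2.159}\,n^2<\frac{n^2}{25}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
Split the vectors $z_x$ by a uniformly random hyperplane through the origin. Two vectors at angle $\alpha$ are separated with probability $\alpha/\pi$. Thus an edge $xy$ stays inside a part with probability $\arccos(-\langle z_x,z_y\rangle)/\pi$. Since $\arccos$ is concave on $[0,1]$,
\begin{equation}\label{eq:GW}
D_2(G)\le\frac m\pi\arccos r=\frac{\rho\arccos r}{2\pi}\,n^2 .
\end{equation}
The tangents to $\arccos$ at $\cos 1$ and $\cos1.3$ show that $\arccos r$ is at most $1.6421-1.1883r$ and at most $1.5777-1.0378r$. Substituting the second and third inequalities of~\eqref{eq:lines}, respectively, we find
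\[
\arccos r\le1.955-2.983\rho,\qquad \arccos r\le1.686-1.969\rho .
\]
The first bound proves (a), as
\[
\frac{\rho(1.955-2.983\rho)}{2\pi}\le\frac{1.955^2}{8\pi\cdot2.983}<0.051<\frac1{19.6}.
\]
The second proves (c): the function $\rho(1.686-1.969\rho)$ increases on $[0,0.192]$, and its value at $0.192$ is less than $0.2512<2\pi/25$.
\end{proof}

\subsection{Densities close to $2/5$}\label{sec:high}

Given a partition of $V(G)$ into classes $V_i$, $i\in\mathbb Z_5$, call an edge \emph{wrong} if it does not join two consecutive classes. Call a non-adjacent pair \emph{missing} if its vertices lie in consecutive classes. Under the hypothesis of Theorem~\ref{thm:main}(b), the next two lemmas contradict each other. So~\eqref{eq:ass} is then impossible, which proves (b).

\begin{lemma}
Assume~\eqref{eq:ass} and $m\ge(1/5-\varepsilon)n^2$, where $\varepsilon=10^{-6}$. Then some partition has at most $2\cdot10^{-5}n^2$ wrong edges.
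\end{lemma}

\begin{proof}
By Lemma~\ref{lem:p}, $m<n^2/5$, and $2/5-p$ is positive with mean at most $2\varepsilon$. By Markov's inequality, $B=\{v:p(v)<2/5-14\varepsilon\}$ has $\nu(B)\le1/7$, so at most $2m/7$ edges meet $B$. If $G-B$ were bipartite, placing the vertices of $B$ on random sides would give $D_2(G)\le m/7$, contrary to~\eqref{eq:ass}.

Let $C$ be a shortest odd cycle of $G-B$, of length $k\ge5$. Every vertex of $G-B$ has at most two neighbors on $C$. Indeed, $C$ has no chord. Moreover, three neighbors of an outside vertex would divide $C$ into three arcs of length at least $2$, and an odd one of these would give an odd cycle of length at most $k-2$. Hence
\[
k\big(2/5-14\varepsilon-\nu(B)\big)\le\sum_{v\in C}\nu(N(v)\setminus B)\le2\big(1-\nu(B)\big).
\]
For $k\ge7$ this gives $14/5-98\varepsilon\le2+5\nu(B)\le19/7$, which is false. So $C$ is a pentagon $v_0v_1v_2v_3v_4$.

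Put $V_i=N(v_{i-1})\cap N(v_{i+1})$. Since $G$ is triangle-free, these sets are disjoint and span no wrong edge. The set $W$ of remaining vertices consists of those with at most one neighbor on $C$. Thus
\[
2-70\varepsilon\le\sum_i p(v_i)\le2-\nu(W),
\]
and at most $2m\cdot70\varepsilon\le28\varepsilon n^2$ edges meet $W$. Add each vertex of $W$ to an independently chosen uniformly random class. An edge meeting $W$ becomes wrong with probability $3/5$, so some outcome has at most $17\varepsilon n^2$ wrong edges.
\end{proof}

\begin{lemma}
Assume~\eqref{eq:ass}. Then every partition has more than $2\cdot10^{-5}n^2$ wrong edges.
\end{lemma}

\begin{proof}
Take a partition with the fewest wrong edges, say $wn^2$, and suppose that $w\le2\cdot10^{-5}$. Write $|V_i|=t_in$. Let $\mu_in^2$ be the number of missing pairs between $V_i$ and $V_{i+1}$, and put $\mu=\sum_i\mu_i$.

We first bound $\mu$ and the class sizes. The cut between $V_{i-1}\cup V_{i+2}$ and its complement leaves at most $(t_it_{i+1}-\mu_i+w)n^2$ edges uncut. By~\eqref{eq:ass},
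\begin{equation}\label{eq:five}
25t_it_{i+1}>1-25w+25\mu_i .
\end{equation}
By AM--GM, the product of the five left-hand sides is at most $1$. Hence
\[
1>(1-25w)^5+25\mu(1-25w)^4\ge1-125w+25\mu(1-100w),
\]
so $w>0$ and $\mu<5.02w$. Also,~\eqref{eq:five} gives $t_i+t_{i+1}\ge2\sqrt{1/25-w}>0.399$ for all $i$. Since
\[
1+t_i=(t_i+t_{i+1})+(t_{i+2}+t_{i+3})+(t_{i+4}+t_i),
\]
every $t_i$ exceeds $0.19$.

Next we show that every vertex $x$ lies in at most $\sqrt{3\mu}\,n$ wrong edges. Let $x$ have $s_in$ neighbors in $V_i$. As $N(x)$ is independent, $s_is_{i+1}\le\mu_i$. For each $i$, mark one index $h\in\{i,i+1\}$ with $s_h\le\sqrt{\mu_i}$. No two unmarked indices are consecutive, so they all lie in $\{j-1,j+1\}$ for some $j$. The other three indices were marked by three different values of $i$, so their $s_h$ sum to at most $\sqrt{3\mu}$. Placing $x$ in $V_j$ would therefore leave it in at most $\sqrt{3\mu}\,n$ wrong edges. The claim follows from the minimality of $w$.

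Finally, for each wrong edge $xy$ some class is consecutive to the classes of both $x$ and $y$. Every vertex of that class forms a missing pair with $x$ or with $y$. Thus each wrong edge meets at least $0.19n$ missing pairs, while each missing pair meets at most $2\sqrt{3\mu}\,n$ wrong edges. Double counting gives
\[
0.19w\le2\sqrt3\,\mu^{3/2}<39w^{3/2}<0.18w,
\]
a contradiction.
\end{proof}

\subsection{Concluding Remarks}

Theorem~\ref{thm:vec} shows that the vector relaxation already meets the conjectured bound. However, no choice of vectors allows the rounding estimate~\eqref{eq:GW} to prove Theorem~\ref{thm:BCL}. In a $d$-regular graph with least adjacency eigenvalue $\lambda$, any unit vectors have $r\le|\lambda|/d$.

For the Clebsch graph ($n=16$, $d=5$, $\lambda=-3$), the right-hand side of~\eqref{eq:GW} therefore exceeds $11.8$, whereas $n^2/23.5<10.9$. For the Higman--Sims graph ($n=100$, $d=22$, $\lambda=-8$), whose density is below $0.2486$, it exceeds $419$, whereas $n^2/25=400$. The same ratios hold for balanced blow-ups. A computer-free proof of the full theorem along these lines would thus need a rounding step that itself uses the absence of triangles. We have not found one.

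\begin{thebibliography}{99}

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BCL} J.~Balogh, F.~C.~Clemen and B.~Lidick\'y. Max cuts in triangle-free graphs. arXiv:2103.14179, 2021.

\bibitem{BCLNV} J.~Balogh, F.~C.~Clemen, B.~Lidick\'y, S.~Norin and J.~Volec. The spectrum of triangle-free graphs. \emph{SIAM J. Discrete Math.} 37 (2023), 1173--1179.

\bibitem{Bra} S.~Brandt. The local density of triangle-free graphs. \emph{Discrete Math.} 183 (1998), 17--25.

\bibitem{CCZ} D.~Cai, Z.~Chen and X.-D.~Zhang. A sharp bound for the least signless Laplacian eigenvalue of triangle-free graphs. arXiv:2610.14503, 2026.

\bibitem{CKL} C.~Carlson, A.~Kolla, R.~Li, N.~Mani, B.~Sudakov and L.~Trevisan. Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming. arXiv:1810.10044, 2018.

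\bibitem{Erd} P.~Erd\H{o}s. Problems and results in graph theory and combinatorial analysis. In \emph{Proc. Fifth British Combinatorial Conference (Aberdeen, 1975)}, 169--192, 1976.

\bibitem{EFPS} P.~Erd\H{o}s, R.~Faudree, J.~Pach and J.~Spencer. How to make a graph bipartite. \emph{J. Combin. Theory Ser. B} 45 (1988), 86--98.

\bibitem{Fer} A.~Ferudun. The Erd\H{o}s $n^2/25$ max-cut conjecture for small multiples of five, via a per-root-MaxCut envelope and blow-up integrality. arXiv:2606.28041, 2026.

\bibitem{GJS} S.~Glock, O.~Janzer and B.~Sudakov. New results for MaxCut in $H$-free graphs. arXiv:2104.06971, 2021.

\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42 (1995), 1115--1145.

\bibitem{Goo} A.~W.~Goodman. On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly} 66 (1959), 778--783.

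\bibitem{RS} A.~Roberts and A.~Scott. Stability results for graphs with a critical edge. arXiv:1610.08389, 2016.

\end{thebibliography}
\end{document}
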